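# Elastic neutrino-atom scattering in superfluid helium: sum rules and bounds for the millicharge and magnetic moment signals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Searches for the neutrino millicharge and magnetic moment in coherent elastic neutrino-atom scattering will use superfluid ⁴He, but their projected rates come from the cross section of a free atom. We calculate the rates in the liquid with all excitations of the atomic motion included. The deposited energy equals its free-atom value. The total cross section is expressed through three integrals of the pair distribution function, with an explicit bound on the remainder. The rate above any threshold is bounded from both sides. For 10 keV antineutrinos and a standard helium form factor, the liquid changes the magnetic moment cross section by less than 0.4%, lowers the Standard Model one by 6–12%, and reverses the sign of the term linear in the millicharge. The resulting shift of the mean recoil energy imitates a millicharge of order $10^{-15}e$.

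## 1. Introduction

Superfluid ⁴He detectors developed for light dark matter aim at energy deposits of about 1 meV [1]. With a tritium source they could observe coherent elastic neutrino-atom scattering (CEνAS) [2, 3]. Donchenko, Kouzakov and Studenikin [4] calculated its spectrum for free atoms and found it sensitive to a millicharge $e_\nu\sim10^{-15}e$ and a magnetic moment $\mu_\nu\sim10^{-12}\mu_B$. The SATURNE experiment aims at $\mu_\nu\sim10^{-13}\mu_B$ [5].

The atoms of the actual target are not free. The cross section in the liquid was written in terms of the dynamic structure factor in [6, 7] and evaluated for one-phonon emission below 1 meV, where [6] reports a suppression by a factor of $10^6$. Single-quasiparticle emission was also considered in [8]. To our knowledge, the error of the free-atom rates over the whole recoil range has not been bounded.

Below we obtain the rates in the liquid, with error bounds, from static properties of its ground state. Several ingredients are classical. The leading interference term for a constant amplitude was found for neutrons by Placzek, Nijboer and Van Hove [9], and static structure factors are standard in neutrino opacities [10]. We also use Ewald's splitting with a positivity argument of the Lieb–Narnhofer type [11], and the Chebyshev–Markov moment method [12]. Moments were used to bound the helium dispersion curve in [13]. What is new is the CEνAS cross section (7) with its remainder (8), the bounds on the recoil spectrum, and their consequences for $e_\nu$ and $\mu_\nu$.

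## 2. Effects of neutrino millicharge and magnetic moment in CEνAS on liquid helium

The target is homogeneous liquid ⁴He of number density $n$ in its ground state. The atoms have mass $m$, interact through a pair potential $V(r)$ with a repulsive core, and carry the electron cloud of an isolated atom. The neutrino energy $E_\nu$, the energy transfer $T$ and the nuclear radius satisfy

$$E_\nu\ll m,\qquad T\ll E_\nu,\qquad E_\nu R_{\rm nuc}\ll1 .$$

As in [3, 4, 6, 7], we work to leading order in $T/E_\nu$ and in the atomic velocities. No approximation is made for the dynamics of the liquid.

The amplitude on $\mathcal N$ atoms is the one-atom amplitude times $\rho_{\mathbf q}=\sum_je^{i\mathbf q\cdot\mathbf r_j}$. The golden rule gives the cross section per atom (cf. [6, 7]):

$$\frac{d\sigma}{dT}=\int_0^Q dq\,q\,w(q)\,S(q,T),\qquad Q=2E_\nu . \tag{1}$$

Here $S(q,T)=\mathcal N^{-1}\sum_f|\langle f|\rho_{\mathbf q}|0\rangle|^2\delta(T-E_f+E_0)$ is the dynamic structure factor, and

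$$w(q)=\frac{G_F^2}{\pi}C_V^2\left(1-\frac{q^2}{Q^2}\right)+\frac{2\pi\alpha^2Z^2|\mu_\nu|^2}{m_e^2}\,\frac{(1-F)^2}{q^2}, \tag{2}$$

with

$$C_V=Z\left(\tfrac12-2\sin^2\theta_W\right)-\tfrac N2+Z\left(\pm\tfrac12+2\sin^2\theta_W\right)F+\frac{2\sqrt2\pi\alpha Ze_\nu}{G_F}\,\frac{1-F}{q^2}.$$

In these formulas $Z=N=2$, $F(q^2)$ is the electron form factor, and the upper sign refers to the electron flavor. The quantities $e_\nu$ and $\mu_\nu$ are in units of $e$ and $\mu_B$. Since $1-F=O(q^2)$, the function $w$ is smooth and even.

For a free atom $S(q,T)=\delta(T-\varepsilon)$, where $\varepsilon=q^2/2m$. Then (1) becomes $d\sigma_0/dT=m\,w(\sqrt{2mT})$, which is the cross section of [4] to this order.

In the liquid, $S(q,T)$ is a nonnegative measure on $T\ge0$. Its moments $m_k=\int T^kS(q,T)\,dT$ obey the exact sum rules [14]

$$m_0=S(q)=1+\frac{4\pi n}{q}\int_0^\infty r\,[g(r)-1]\sin qr\,dr,\qquad m_1=\varepsilon, \tag{3}$$

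$$m_3=\varepsilon\left(\varepsilon^2+4K\varepsilon+\Omega^2\right),\qquad \Omega^2(q)=\frac nm\int d^3r\,g(r)(1-\cos qz)\,\partial_z^2V . \tag{4}$$

Here $K$ is the kinetic energy per atom and $g$ is the pair distribution function. We assume that $g-1$ is integrable over space, that $g$ and $g/r$ have bounded variation, and that the integral $J_6$ defined below is finite.

**Deposited energy.** Multiplying (1) by $T$ and using $m_1=\varepsilon$ gives

$$\int T\,d\sigma=\int_0^Q dq\,q\,w\,\varepsilon=\int T\,d\sigma_0 . \tag{5}$$

The liquid therefore absorbs exactly as much energy as free atoms do. This holds separately for the weak, interference, $e_\nu^2$ and $\mu_\nu^2$ terms.

**Total cross section.** Define

$$L=4\pi n\int_0^\infty(1-g)\,dr,\qquad J_s=4\pi n\int_0^\infty g\,r^{2-s}dr, \tag{6}$$

and $v_1=4\pi n\,{\rm Var}(g)$, $v_2=4\pi n\,{\rm Var}(g/r)$, where Var is the total variation on $(0,\infty)$. The total cross section is

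$$\boxed{\ \sigma=\sigma_0-L\,w(0)-J_4\,w''(0)+J_6\,w^{(4)}(0)+R\ } \tag{7}$$

with

$$|R|\le J_6\int_0^Q|w^{(5)}|\,dq+\frac{v_1|w(Q)|+v_2|w'(Q)|}{Q}+\sum_{k=2}^4J_{k+2}\,|w^{(k)}(Q)| . \tag{8}$$

This also holds for each of the four terms separately.

To prove it, introduce for $q>0$

$$H_k(q)=4\pi n\int_0^\infty g_k(r)\,r^{1-k}\sin\left(qr+\frac{k\pi}2\right)dr,\qquad k=0,\dots,5,$$

where $g_0=g_1=g-1$ and $g_k=g$ for $k\ge2$. By (1) and (3), $H_0=q[S(q)-1]$ and

$$\sigma-\sigma_0=\int_0^Q w\,H_0\,dq .$$

These functions satisfy $H_{k+1}'=-H_k$. For $k=0,3,4$ this follows by differentiating absolutely convergent integrals. For $k=2$ the differentiated integral converges uniformly on compact subsets of $q>0$, by Dirichlet's test. For $k=1$ we use $\int_0^\infty r^{-1}\sin qr\,dr=\pi/2$ to write

$$H_2=-2\pi^2n-4\pi n\int_0^\infty(g-1)\frac{\sin qr}{r}\,dr ,$$

whose derivative is $-H_1$. Five integrations by parts now give

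$$\sigma-\sigma_0=\sum_{k=0}^4\left[w^{(k)}(0)H_{k+1}(0^+)-w^{(k)}(Q)H_{k+1}(Q)\right]+\int_0^Qw^{(5)}H_5\,dq .$$

The odd derivatives of $w$ vanish at zero, while $H_1(0)=-L$, $H_3(0)=-J_4$ and $H_5(0)=J_6$. This gives the explicit terms of (7). For $k\ge3$ we have $|H_k|\le J_{k+1}$. One integration by parts in $r$ gives $|H_1(Q)|\le v_1/Q$ and $|H_2(Q)|\le v_2/Q$. This proves (8).

The leading correction in (7) can be written as $-T_c\,(d\sigma_0/dT)_{T=0}$, with $T_c=L/m$. To first order, the liquid thus removes as many events as a cut at $T_c$ on the free-atom spectrum. This correction does not depend on $E_\nu$. It is absent for the magnetic moment, because electron screening makes that part of $w$ vanish at $q=0$.

**A bound from the density alone.** For every $\beta>0$,

$$L=\beta+\frac{2\pi^{3/2}n}{\sqrt\beta}-4\pi n\int_0^\infty g\,e^{-\beta r^2}dr-\int_0^\infty q\,S(q)\,{\rm erfc}\frac{q}{2\sqrt\beta}\,dq . \tag{9}$$

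Indeed, $-L=n\int d^3r\,(g-1)/r^2$. Split $1/r^2=e^{-\beta r^2}/r^2+h(r)$, where $h=\int_0^\beta e^{-sr^2}ds$ has the Fourier transform $(2\pi^2/q)\,{\rm erfc}(q/2\sqrt\beta)$. The first part contributes $4\pi n\int g\,e^{-\beta r^2}dr-2\pi^{3/2}n/\sqrt\beta$. By Parseval's identity, the second contributes $\int qS\,{\rm erfc}(q/2\sqrt\beta)\,dq-h(0)$, with $h(0)=\beta$. This proves (9).

Both integrals in (9) are nonnegative. Choosing $\beta=\pi n^{2/3}$ gives, for any interatomic forces,

$$T_c\le\frac{3\pi n^{2/3}}{m}. \tag{10}$$

**Recoil spectrum.** For $b\ge0$ let

$$p_b(T)=(T-b)^2(T+2b)=T^3-3b^2T+2b^3 .$$

This polynomial has no quadratic term, so its integral against $S(q,T)$ is fixed by (3) and (4). For a threshold $t>0$ put

$$B_b=\frac{m_3-3b^2\varepsilon+2b^3S(q)}{p_b(t)} .$$

Then

$$\max\Big\{0,\ S(q)-\inf_{b>t}B_b\Big\}\le\int_{T>t}S(q,T)\,dT\le\min\Big\{S(q),\ \inf_{0\le b<t}B_b\Big\}. \tag{11}$$

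Integration with the weight $q\,w\,dq$ bounds $\sigma(T>t)$ from both sides.

For the proof, note that $p_b\ge0$ on $T\ge0$, and that it decreases on $[0,b]$ and increases beyond $b$. Hence $p_b(T)/p_b(t)$ majorizes the indicator of $T\le t$ when $b>t$, and that of $T>t$ when $b<t$. Integrating these inequalities gives (11).

For $t<\varepsilon/S(q)$, the lower bound is the best that follows from the three moments. To see this, take the measures supported on $\{t,b\}$ with mass $S(q)$ and first moment $\varepsilon$. As $b$ grows from $\varepsilon/S(q)$ to infinity, their third moment varies continuously from $\varepsilon^3/S(q)^2$ to infinity. Since $m_3\ge\varepsilon^3/S(q)^2$ by Hölder's inequality, one of them has third moment $m_3$. That measure attains equality.

The same polynomial controls smooth energy bins. If $|\phi''|\le c$, then

$$\left|\int\phi\,d\sigma-\int\phi\,d\sigma_0-\int_0^Q dq\,q\,w\,(S-1)\left[\phi(\varepsilon)-\varepsilon\phi'(\varepsilon)\right]\right|\le\frac c4\int_0^Q dq\,q\,w\left[4K\varepsilon+\Omega^2+2\varepsilon^2(S-1)\right], \tag{12}$$

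where $S=S(q)$. This follows by expanding $\phi(T)$ to first order about $\varepsilon$. The Taylor remainder is at most $c(T-\varepsilon)^2/2\le c\,p_\varepsilon(T)/4\varepsilon$, and (3) and (4) give its integral. For smooth $\phi$, the integrals containing $S-1$ can be evaluated by (7).

At low thresholds one can also use the excitation spectrum. If all excited states with energy at most $t$ have momentum at most $q_t$, then (1) gives

$$0\le\sigma-\sigma(T>t)\le\int_0^{q_t}dq\,q\,w\,S(q). \tag{13}$$

Landau's criterion $T\ge v_Lq$ always allows the choice $q_t=t/v_L$.

**The phonon limit.** At small $q$ a phonon of speed $u$ exhausts $m_1$, so that $S(q,T)=(q/2mu)\,\delta(T-uq)$. Then (1) gives

$$\frac{d\sigma}{dT}=\frac{T^2}{2mu^4}\,w(T/u).$$

The Standard Model spectrum is therefore suppressed at small $T$ by the factor $T^2/(2m^2u^4)$. With $mu^2=2.36$ meV, this factor is 0.02 at $T=0.5$ meV, far from $10^{-6}$. The expression printed in [6], proportional to $G_F^2T/(mu^2)$, lacks a factor $T/u^2$ and does not have the dimension of $d\sigma/dT$.

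## 3. Numerical results

We take electron antineutrinos with $E_\nu=10$ keV, as in [4], and $\sin^2\theta_W=0.2386$. For helium we use the variational form factor

$$F=(1+y)^{-2},\qquad y=q^2/\Lambda^2,\qquad \Lambda=\tfrac{27}8\,\alpha m_e=12.585\ {\rm keV}=6.378\ \text{Å}^{-1}.$$

All the integrals below are then elementary. Put

$$Y=Q^2/\Lambda^2=2.5255,\quad \kappa=1-y/Y,\quad C=1.9544F-0.9544,\quad G=(1-F)/y .$$

The cross section is

$$\sigma=\frac{G_F^2\Lambda^2}{2\pi}\left(I_w+2\eta I_{we}+\eta^2I_e+\zeta^2I_\mu\right), \tag{14}$$

where $G_F^2\Lambda^2/2\pi=1.335\times10^{-48}\ {\rm cm}^2$ and

$$\eta=\frac{2\sqrt2\pi\alpha Ze_\nu}{G_F\Lambda^2}=0.0702\,\frac{e_\nu}{10^{-15}},\qquad \zeta=\frac{\sqrt2\pi\alpha Z|\mu_\nu|}{G_F\Lambda m_e}=0.864\,\frac{|\mu_\nu|}{10^{-12}} .$$

Each $I$ equals $\int_0^Yf(y)S(q)\,dy$, with $f$ given in Table 1.

**Structural input.** We use $n=0.02184\ \text{Å}^{-3}$ and the following envelopes, with $r$ in Å and $q$ in Å⁻¹:

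$$g\le1.45\min\{1,(r/2.6)^{12}\},\qquad g\ge0.8\ \text{ for }r\ge3,$$

$$S(q)\le\min\{1.5,\ 0.75q\},\qquad {\rm Var}(g)\le3,\qquad {\rm Var}(g/r)\le1.2 . \tag{15}$$

These are empirical inputs. They are deliberately loose versions of the measured and Monte Carlo curves [15], in which the main peaks of $g$ and $S$ are both near 1.4. In the same units they give

$$0.073\le J_4\le0.167,\qquad J_5\le0.0354,\qquad J_6\le0.0101 .$$

In (9) take $\beta=1/4$, and use $e^{-r^2/4}\le(8/e)^2r^{-4}$ and $\int_0^\infty q^2\,{\rm erfc}\,q\,dq=1/(3\sqrt\pi)$. This gives $L\ge0.7364-0.0875-0.1411$. Together with (10),

$$0.507\le L\le0.737\ \text{Å}^{-2},\qquad 0.52\le T_c\le0.77\ {\rm meV}.$$

**Total cross sections.** For $f=f_0+f_1y+f_2y^2+\dots$, Eq. (7) reads

$$I=I^{\rm free}-\frac{2L}{\Lambda^2}f_0-\frac{4J_4}{\Lambda^4}f_1+\frac{48J_6}{\Lambda^6}f_2+\delta . \tag{16}$$

To bound the remainder $\delta$, write $f=\sum_{k=-1}^4c_k(1+y)^{-k}$. The terms with $k=-1,0$ have zero fifth derivative in $q$. For $k\ge1$,

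$$(1+y)^{-k}=\frac1{\Gamma(k)}\int_0^\infty s^{k-1}e^{-s}e^{-sq^2/\Lambda^2}ds .$$

The function $d^4e^{-x^2}/dx^4$ has extreme values $12$, $-7.42$ and $1.39$ on $x\ge0$, so its total variation there is below 30. Hence

$$\int_0^\infty\left|\frac{d^5f}{dq^5}\right|dq\le\frac{30D}{\Lambda^4},\qquad D=\sum_k|c_k|\,k(k+1).$$

The integral in (8) therefore contributes at most $60J_6D/\Lambda^6<9.01\times10^{-6}D$ to $|\delta|$. The end-point terms contribute at most $5.5$, $1.7$, $2.0$ and $15$ times $10^{-4}$ for the four rows of Table 1.

| Term | $f$ | $f_0,\ f_1,\ f_2$ | $D$ | Bound on $\lvert\delta\rvert$ | Free atom | Liquid |
|---|---|---|---|---|---|---|
| $I_w$ | $\kappa C^2$ | 1, −8.214, 30.1 | 159 | 0.0020 | 0.3223 | 0.285 to 0.303 |
| $I_{we}$ | $\kappa CG$ | 2, −11.61, 31.7 | 93 | 0.0011 | +0.0303 | −0.042 to −0.013 |
| $I_e$ | $\kappa G^2$ | 4, −13.58, 29.8 | 61 | 0.0008 | 1.4901 | 1.346 to 1.397 |
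| $I_\mu$ | $yG^2$ | 0, 4, −12 | 40 | 0.0019 | 1.1909 | 1.187 to 1.193 |

*Table 1. Coefficients of (14) at $E_\nu=10$ keV. The last column allows for every $g$ and $S$ that satisfy (15).*

The magnetic moment cross section is unchanged to within 0.4%. The Standard Model cross section falls by 6–12%. This loss is as large as the whole signal of $\mu_\nu=(1.4\text{–}2.1)\times10^{-13}\mu_B$.

The term linear in the millicharge changes sign. For a free atom, the contributions from the two sides of the zero of $C$ nearly cancel. The liquid depletes the positive contribution, which comes from small $q$.

**Mean recoil energy.** By (5), the mean energy per event is

$$\langle T\rangle=21.24\ {\rm meV}\times\frac{0.3330-0.5610\,\eta+0.6292\,\eta^2+1.418\,\zeta^2}{I_w+2\eta I_{we}+\eta^2I_e+\zeta^2I_\mu}. \tag{17}$$

In the Standard Model it lies between 23.3 and 24.9 meV, against 21.9 meV for free atoms. Read with the full free-atom spectrum, this shift would be attributed to $e_\nu=-(0.5\text{–}1.2)\times10^{-15}e$, which is the sensitivity quoted in [4].

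Equation (17) also provides a test that needs neither the flux normalization nor a model of the excitations. To first order, $e_\nu=10^{-15}e$ changes $\langle T\rangle$ by about 10%, while it changes the number of events by at most 2.1%.

The intervals in Table 1 are dominated by our coarse range for $L$, which diffraction data can narrow. Once $L$, $J_4$ and $J_6$ are fixed, the remainder in $I_w$ corresponds to less than $5\times10^{-14}\mu_B$ in the count and less than $10^{-16}e$ in $\langle T\rangle$.

**Thresholds.** The roton gap is 0.74 meV and $u=238$ m/s [16]. States below 0.7 meV contain only phonons, and their total momentum is below $q_t=0.5\ \text{Å}^{-1}$. By (13) and (15), any threshold up to 0.7 meV lowers $I_w$ by less than 0.0016 and $I_\mu$ by less than $10^{-4}$, and leaves $I_{we}$ negative. This range includes the 0.62 meV needed to evaporate an atom. Since that energy happens to be near $T_c$, a free-atom spectrum cut there gives roughly the right count, although it has the wrong dependence on the threshold.

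For the 1 meV threshold of [3], the value $v_L>0.37$ meV Å [16] gives $q_t^2/\Lambda^2<0.18$. Then (13) yields

$$I_\mu(T>1\ {\rm meV})\ge1.187-1.5\int_0^{0.18}yG^2dy>1.116,\qquad I_w(T>1\ {\rm meV})\le0.303 .$$

The free-atom values with this cut are 1.187 and 0.283. A counting limit on $\mu_\nu$ dominated by Standard Model events scales as $I_w^{1/4}I_\mu^{-1/2}$. At this neutrino energy, collective effects can therefore weaken it by at most 5%.

The bounds do not cover corrections to the rigid-atom approximation or the detection efficiency. They also do not fix the spectrum pointwise, for example near the free-atom zero at 9 meV. The numbers in this section refer to the variational form factor, whose mean square radius is about 12% too small, whereas Eqs. (5)–(13) hold for any smooth form factor. Those equations can be averaged over the tritium spectrum and used in place of the free-atom rates in the analysis of SATURNE and similar experiments.
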